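# Sharp representer theorems in vector-valued reproducing kernel Banach spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We strengthen the representer theorem of Zhang and Zhang and its later sparse versions. With $N$ samples and $D$ outputs, continuous symmetries of the hypothesis space lower the Carathéodory bound $ND$ on the number of atoms, even when the loss and the data have no symmetry. For variation spaces we determine the exact worst-case number of atoms for every reflexive output space $Y$. For $D\le N$ it is $ND-\dim\operatorname{Iso}(Y)$. For infinite-dimensional $L_p$ and $N\ge2$, it is finite exactly when the conjugate exponent is an even integer. For shallow ReLU networks with weight decay, the exact worst-case width is $Nr-\binom r2$, where $r=\min\{N,D\}$. For large $D$ the previous lower and upper bounds were $N^2/4$ and $N^2$.

## 1. Setting and previous results

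Scalars are real, and complex spaces are regarded as real spaces. Let $Y\ne0$ be a Banach space of dimension $D\le\infty$. A $Y$-valued *reproducing kernel Banach space* (RKBS) on a set $X$ is a Banach space $\mathcal B$ of functions $X\to Y$ with bounded evaluations $\delta_x$.

Fix $x_1,\dots,x_N\in X$, put $Lf=(f(x_j))_{j\le N}\in Y^N$, and consider
$$
\min_{f\in\mathcal B}\ Q(Lf)+\Psi(\|f\|). \tag{P}
$$
Here $Q:Y^N\to(-\infty,\infty]$ is arbitrary and $\Psi:[0,\infty)\to\mathbb R$ is nondecreasing. Minimizers are required to have finite value. Minimum norm interpolation is a special case.

For $u\in\mathbb R^N$ and $y\in Y$, write $u\otimes y=(u_1y,\dots,u_Ny)$. We identify $(Y^N)^*$ with the linear maps $A:\mathbb R^N\to Y^*$ through $\langle A,u\otimes y\rangle=\langle Au,y\rangle$. Thus $L^*A=\sum_j\delta_{x_j}^*(Ae_j)$.

An important class of examples is formed by the *variation spaces*, also called integral RKBSs. Let $\Theta$ be a compact metric space, and let $\varphi:X\times\Theta\to\mathbb R$ be continuous in $\theta$. The space consists of the functions
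$$
f_\mu=\int_\Theta\varphi(\cdot,\theta)\,d\mu(\theta),\qquad \|f\|=\inf\{\|\mu\|:f_\mu=f\},
$$
where $\mu$ is a $Y$-valued Borel measure of finite total variation $\|\mu\|$. Finite $\Theta$ gives the multi-task lasso. The *ReLU space* has $\varphi(x,w)=(w\cdot\bar x)_+$, with $\bar x=(x,1)$ and $w$ in the Euclidean unit sphere.

Call $f$ *$k$-sparse* if
$$
f=\sum_{i=1}^k\varphi(\cdot,\theta_i)v_i\quad\text{with}\quad\sum_i\|v_i\|=\|f\|.
$$

The best previous results known to me are the following.

* Zhang and Zhang [1, Theorem 5.7] assume that $\mathcal B$ and $Y$ are uniformly convex and uniformly smooth. They show that if (P) is solvable, some minimizer $f_0$ has its dual element $f_0^*$ in the closed span of the functionals $(K(x_j,\cdot)\xi)^*=\delta_{x_j}^*\xi^*$. For extensions of such dual representations see [2, 3].
* Boyer et al. [4] and Bredies and Carioni [5] represent a minimizer by extreme points of the unit ball. Their count is the number of scalar measurements, here $ND$. See [6] for representer theorems in vector-valued integral RKBSs.
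* For variation spaces with Euclidean outputs, Shenouda, Parhi, Lee and Nowak [7] obtain $\min\{N^2,ND\}$ atoms.
* For deep ReLU networks with weight decay, Jacot, Golikov, Hongler and Gabriel [8] show that width $N(N+1)$ suffices, and give an example that needs $N^2/4$. The 2026 representer theorem of Ongie and Parhi [9] has hidden widths at most $N^2$.
* In the language of nuclear operators, Pełczyński and Tomczak-Jaegermann [10] showed that the Carathéodory estimate for the length of optimal representations is exact over all finite-dimensional spaces. They also showed that the bound $n(n+1)/2$ for John contact points is exact. The number $N(N+1)/2$ below is a close relative of that bound.

## 2. New results

Put
$$
h(N,D)=Nr-\binom r2,\qquad r=\min\{N,D\}.
$$
Then $h(N,D)\le N(N+1)/2$, and $h(N,D)<\min\{N^2,ND\}$ whenever $N,D\ge2$.

**Theorem 1 (representer theorem with symmetry).** Suppose that the unit ball $U$ of $\mathcal B$ is compact for pointwise weak convergence, and that (P) has a minimizer.

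**(a)** Some minimizer $f_0$ is either zero or satisfies $\nu(f_0)=\|f_0\|$ for a unit functional $\nu$ in the weak\* closure of $\operatorname{ran}L^*$. If $\Psi$ is strictly increasing, every minimizer has this property.

**(b)** Let $D<\infty$. Let $G\subset GL(Y)$ be a compact group such that $f\mapsto g\circ f$ is an isometry of $\mathcal B$ for each $g\in G$. Then $\nu=L^*A$ for some $A$, and the minimizer can be chosen to be zero or of the form
$$
f_0=\sum_{i=1}^kt_ib_i,\qquad t_i>0,\quad \sum_i t_i=\|f_0\|,\quad b_i\in\operatorname{ext}U,\quad\nu(b_i)=1,
$$
with
$$
k\le c_N(G):=ND-\max_{z\in Y^N}\dim(Gz).
$$
Here $G$ acts diagonally on $Y^N$. We have $c_N(G)=ND-\dim G$ for $N\ge D$, and $c_N(O(D))=h(N,D)$ for all $N$.

The compactness hypothesis holds for every reflexive RKBS, and for variation spaces with $D<\infty$.

Part (a) is standard, and it contains [1, Theorem 5.7]: in that setting $f_0^*=\|f_0\|\nu$, and the weak\* closure is the norm closure. The new part is the count in (b). Like the counts in [4, 5], it matters when $\mathcal B$ is not strictly convex.

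We next find the best possible count for variation spaces. Let $\kappa_N(Y)$ be the least $k$ such that every solvable problem (P) with $N$ samples, in every $Y$-valued variation space, has a $k$-sparse minimizer. Put $\kappa_N(Y)=\infty$ if there is no such $k$.

Call $\xi\in Y^*\setminus\{0\}$ *smooth* if exactly one unit vector $y\in Y$ satisfies $\langle\xi,y\rangle=\|\xi\|$. Denote that vector by $J(\xi)$. For $A:\mathbb R^N\to Y^*$, put
$$
W_A=\operatorname{span}\{u\otimes J(Au):u\in\mathbb R^N,\ Au\text{ is smooth}\}.
$$

**Theorem 2 (exact formula).** For every reflexive $Y$ and every $N\ge1$,
$$
\kappa_N(Y)=\sup_A\dim W_A .
$$

**Theorem 3 (exact values).** Let $N\ge2$, and let $1/p+1/q=1$.

**(i)** If $D\le N$, then $\kappa_N(Y)=ND-\dim\operatorname{Iso}(Y)$, where $\operatorname{Iso}(Y)$ is the group of linear isometries of $Y$.

**(ii)** Every reflexive $Y$ satisfies $\kappa_N(Y)\ge h(N,D)$. Equality holds if and only if $Y$ is a Hilbert space.

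**(iii)** Let $D<\infty$ and $1\le p\le\infty$. If $q$ is not an even integer, then $\kappa_N(\ell_p^D)=ND$. If $q\ge4$ is an even integer, then
$$
\kappa_N(\ell_p^D)=\min\Big\{ND,\binom{N+q-1}{q}\Big\},
$$
except when $q=4$ and $(N,D)\in\{(3,5),(4,9),(5,14)\}$. In these three cases the value is one less.

**(iv)** Let $Y$ be an infinite-dimensional real $L_p$ space, $1<p<\infty$. If $q$ is an even integer, then $\kappa_N(Y)=\binom{N+q-1}{q}$. Otherwise some solvable problem has no $k$-sparse minimizer for any finite $k$.

In the Euclidean case the worst case already occurs for ReLU features.

**Theorem 4 (exact width).**

**(a)** Fix $N$ inputs and a fully connected network of any depth, with activation positively homogeneous of degree one. There is a network of the same depth with the same outputs on these inputs, no larger sum of squared parameters, and hidden widths satisfying
$$
n_l\le h(N,n_{l+1})\le N(N+1)/2.
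$$

**(b)** Let $N\ge2$, $1\le D<\infty$ and $\lambda>0$. There are inputs $x_1,\dots,x_N\in\mathbb R^{N-1}$ and a nonempty open set of labels $(\xi_j)\in(\mathbb R^D)^N$ for which
$$
\frac12\sum_{j=1}^N\Big|\sum_{i=1}^kv_i(w_i\cdot\bar x_j)_+-\xi_j\Big|^2+\frac\lambda2\sum_{i=1}^k\big(|v_i|^2+|w_i|^2\big) \tag{1}
$$
attains its minimum over all widths at width $k$ if and only if $k\ge h(N,D)$.

Sharpness is claimed only for one hidden layer, with the input dimension allowed to grow with $N$.

## 3. Proof of Theorem 1

For a compact Lie group $G$ acting orthogonally on a Euclidean space $V$, put
$$
c(G,V)=\dim V-\max_v\dim(Gv).
$$
The following lemma studies faces through their stabilizers, a technique also used in [11, 12].

**Lemma 5.** Let $C\subset V$ be nonempty, compact, convex and $G$-invariant, and let $c=c(G,V)$.

1. A point at which a nonzero linear functional attains its maximum on $C$ is a convex combination of at most $c$ extreme points.
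2. Every point of $C$ is a convex combination of at most $c+1$ extreme points.

*Proof.* We use induction on $\dim V$. The case $V=0$ is trivial.

(1) Let $a\ne0$, and let $F$ be the face of $C$ on which $\langle a,\cdot\rangle$ is maximal. Let $H$ be the stabilizer of $a$. Write $\mathfrak g,\mathfrak h$ for the Lie algebras, and put $W=(\mathfrak ga)^\perp$.

Suppose that $v$ maximizes $\langle a,\cdot\rangle$ on its own orbit. Differentiating $\langle a,e^{tT}v\rangle$ at $t=0$ for $T\in\mathfrak g$ shows that $v\in W$. Hence $W$ contains $F$, contains $a$, and meets every orbit.

Choose $w\in W$ on an orbit of maximal dimension. Since $\dim(\mathfrak g/\mathfrak h)=\dim\mathfrak ga$,
$$
\dim\mathfrak gw\le\dim\mathfrak hw+\dim\mathfrak ga.
$$
The space $W_0=W\cap a^\perp$ is $H$-invariant. The projection $w_0$ of $w$ onto $W_0$ satisfies $\mathfrak hw_0=\mathfrak hw$. Therefore
$$
c(H,W_0)\le(\dim V-\dim\mathfrak ga-1)-\dim\mathfrak hw\le c-1.
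$$
Translating $F$ by a multiple of $a$ gives an $H$-invariant compact convex subset of $W_0$. By statement (2) for $W_0$, each point of $F$ is a convex combination of at most $c$ extreme points of $F$. These points are extreme in $C$.

(2) Fix an extreme point $z_0$, and let $z\in C\setminus\{z_0\}$. The last point of $C$ on the ray from $z_0$ through $z$ is a boundary point of $C$, so (1) applies to it. Adding $z_0$ gives a representation of $z$. ∎

*Proof of Theorem 1.* Let $f$ be a minimizer. The sets $\{g:Lg=Lf,\ \|g\|\le t\}$ are nested and compact. So there is a function $f_1$ of least norm $m$ with $Lf_1=Lf$. It minimizes (P). If $\Psi$ is strictly increasing, then $\|f\|=m$ and we may take $f_1=f$.

We may assume $m>0$. Since $\operatorname{dist}(f_1,\ker L)=m$, the Hahn–Banach theorem gives a unit functional $\nu\in(\ker L)^\perp$ with $\nu(f_1)=m$. The space $(\ker L)^\perp$ is the weak\* closure of $\operatorname{ran}L^*$. This proves (a).

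If $D<\infty$, this range is finite-dimensional, so $\nu=L^*A$. Give $Y^N$ a $G$-invariant inner product. The set $C=L(U)$ is compact, convex and invariant, and $A$ attains its maximum $1$ on $C$ at $Lf_1/m$. By Lemma 5,
$$
Lf_1=\sum_{i=1}^kt_iz_i,\qquad t_i>0,\quad\sum_it_i=m,\quad z_i\in\operatorname{ext}C,\quad k\le c_N(G).
$$
Necessarily $\langle A,z_i\rangle=1$.

Each $U\cap L^{-1}(z_i)$ is a nonempty compact face of $U$. By the Krein–Milman theorem it contains some $b_i\in\operatorname{ext}U$. The function $f_0=\sum t_ib_i$ satisfies $Lf_0=Lf$ and $\|f_0\|\le m$. Hence it has norm $m$ and is the required minimizer.

If $N\ge D$, a tuple containing a basis of $Y$ has trivial stabilizer. So $c_N(G)=ND-\dim G$. If $N<D$, the largest orbits of $O(D)$ are copies of $O(D)/O(D-N)$, of dimension $ND-N(N+1)/2$. ∎

## 4. Proof of Theorem 2

Let $s_N(Y)$ be the least $k$ with the following property: every finite sum $\sum_iu_i\otimes v_i\in Y^N$ equals a sum $\sum_iu_i\otimes v_i'$ with $\sum\|v_i'\|\le\sum\|v_i\|$ and at most $k$ nonzero $v_i'$. Put $s_N(Y)=\infty$ if there is no such $k$. We prove
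$$
\sup_A\dim W_A\le\kappa_N(Y)\le s_N(Y)\le\sup_A\dim W_A. \tag{2}
$$
Write $\Phi(\theta)=(\varphi(x_j,\theta))_{j\le N}$.

### 4.1 The first inequality

We use a standard dual certificate argument.

**Lemma 6.** Suppose $\|A\Phi(\theta)\|\le1$ on $\Theta$. Suppose that the set $S$ where equality holds is countable, and that $A\Phi(\theta)$ is smooth for $\theta\in S$. Put $y_\theta=J(A\Phi(\theta))$ and $z_\theta=\Phi(\theta)\otimes y_\theta$. Then
$$
\langle A,Lf_\mu\rangle\le\|\mu\|,
$$
with equality if and only if $\mu=\sum_{\theta\in S}t_\theta y_\theta\delta_\theta$ with all $t_\theta\ge0$.

If moreover $S$ is finite and the $z_\theta$ are linearly independent, then $\sum_Sy_\theta\delta_\theta$ is the unique measure of least norm with $Lf_\mu=\sum_Sz_\theta$. No minimum norm interpolant of these data is $k$-sparse with $k<|S|$.

*Proof.* We have
$$
\langle A,Lf_\mu\rangle=\int\langle A\Phi,d\mu\rangle\le\int\|A\Phi\|\,d|\mu|\le\|\mu\|.
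$$
Equality holds exactly when $|\mu|$ is concentrated on $S$ and each $\mu(\{\theta\})$ is a nonnegative multiple of $y_\theta$.

For the data $\sum_Sz_\theta$, the left side equals $|S|$. Linear independence then forces every $t_\theta$ to be $1$ in the equality case. Finally, a $k$-sparse minimum norm interpolant would give a measure of least norm with at most $k$ atoms. ∎

Now let $1\le k\le\dim W_A$ be finite. Choose independent tensors $u_i\otimes J(Au_i)$, $i\le k$, normalized so that $\|Au_i\|=1$. Lemma 6 with $\Theta=\{1,\dots,k\}$ and $\Phi(i)=u_i$ gives $\kappa_N(Y)\ge k$.

*Remark.* These lower bounds do not depend on the norm condition in the definition of sparsity. Enlarge $X$ by a copy of $C(\Theta)$, and put $\varphi(g,\theta)=g(\theta)$ there. Then $\mu\mapsto f_\mu$ is injective, so every expansion with distinct $\theta_i$ satisfies the norm condition.

### 4.2 The second inequality

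Suppose $k=s_N(Y)<\infty$. Let $f$ minimize (P), and put $z=Lf$ and $m=\inf\{\|g\|:Lg=z\}$. Choose measures $\mu_n$ with $Lf_{\mu_n}=z$ and $\|\mu_n\|\to m$.

Partition $\Theta$ into finitely many Borel sets $E_i$ of small diameter, and pick $\theta_i\in E_i$. For a fine enough partition, $\sum_i\Phi(\theta_i)\otimes\mu_n(E_i)$ is within $1/n$ of $z$. Applying the definition of $s_N(Y)$ to this sum gives
$$
\sum_{i=1}^k\Phi(\theta_{n,i})\otimes v_{n,i}\to z,\qquad\sum_{i=1}^k\|v_{n,i}\|\le\|\mu_n\|.
$$
Along a subsequence, $\theta_{n,i}\to\theta_i$ and $v_{n,i}\to v_i$ weakly. The function $f_0=\sum_{i\le k}\varphi(\cdot,\theta_i)v_i$ satisfies $Lf_0=z$ and
$$
m\le\|f_0\|\le\sum_i\|v_i\|\le m.
$$
It is therefore a $k$-sparse minimizer.

### 4.3 The third inequality

The difficulty is that an optimal dual certificate may take nonsmooth values. We vary the weights in the cost and use Brouwer's theorem to reach smooth values.

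Fix a nonzero finite sum $z=\sum u_i\otimes v_i$. Keeping the $u_i$ fixed, a representation minimizing $\sum\|v_i\|$ exists by weak compactness. Choose one with the fewest nonzero terms, say $k$, and discard the other $u_i$. Then $u_1,\dots,u_k\ne0$, and every optimal representation using these vectors has $k$ nonzero terms. It suffices to find $A$ with $\dim W_A\ge k$.

**Step 1: weighted problems.** For $c\in(0,\infty)^k$, put
$$
V(c)=\min\Big\{\sum_ic_i\|v_i\|:\ \sum_iu_i\otimes v_i=z\Big\}.
$$
Let $\mathbf1=(1,\dots,1)$. Since $(\min_i c_i)V(\mathbf1)\le V(c)\le(\max_i c_i)V(\mathbf1)$, the function $V$ is continuous at $\mathbf 1$.

There are a closed ball $\Delta\subset(0,\infty)^k$, with centre $\mathbf1$ and radius $\varrho>0$, and constants $\varepsilon,M>0$, such that all minimizers for $c\in\Delta$ satisfy
$$
\|v_i\|\ge\varepsilon\ \text{ for all }i,\qquad\sum_i\|v_i\|\le M. \tag{3}
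$$
The upper bound is immediate. If the lower bound failed, there would be weights tending to $\mathbf1$ and minimizers with one fixed component tending to zero in norm. A weak limit would be optimal for $\mathbf1$ and would have a zero term, which is impossible.

By (3), $V$ is $M$-Lipschitz on $\Delta$.

Put $F_i(A)=\|Au_i\|$ and $F=(F_1,\dots,F_k)$. For fixed $c$, the minimum defining $V(c)$ is a seminorm in $z$ on $\operatorname{span}\{u_i\}\otimes Y$. The Hahn–Banach theorem, followed by linear extension to $\mathbb R^N$, gives $A_c$ with
$$
F_i(A_c)\le c_i\ \text{ for all }i,\qquad\langle A_c,z\rangle=V(c).
$$

**Step 2: an approximate right inverse of $F$.** We average as in Cellina's approximate selection theorem. For $\delta>0$, take a finite smooth partition of unity $(\chi_l)$ on $\Delta$, with $\chi_l$ supported within distance $\delta$ of a point $c^l\in\Delta$. Put
$$
\alpha(c)=\sum_l\chi_l(c)A_{c^l}.
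$$
Then $F_i(\alpha(c))\le c_i+\delta$ by convexity, and $\langle\alpha(c),z\rangle\ge V(c)-M\delta$. If $(v_i)$ is a minimizer for $c$, then also $\langle\alpha(c),z\rangle\le\sum_iF_i(\alpha(c))\|v_i\|$. Hence
$$
\sum_i\big(c_i+\delta-F_i(\alpha(c))\big)\|v_i\|\le2M\delta.
$$
All terms are nonnegative, so each bracket is at most $2M\delta/\varepsilon$. Fix $\delta$ so small that $|F(\alpha(c))-c|\le\varrho/4$ on $\Delta$.

**Step 3: a point of full rank.** Let $E$ be the finite-dimensional span of the $A_{c^l}$. The Lipschitz map $F|_E$ is differentiable almost everywhere. By Fubini's theorem, for almost every $T\in E$ it is differentiable at $\alpha(c)+T$ for almost every $c$.

Choose such a $T$ so small that $H(c)=F(\alpha(c)+T)$ satisfies $|H(c)-c|\le\varrho/2$ on $\Delta$. If $|c'-\mathbf1|\le\varrho/2$, the map $c\mapsto c-H(c)+c'$ sends $\Delta$ into itself. Brouwer's theorem gives $c'\in H(\Delta)$.

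Thus $H(\Delta)$ has positive measure. By the area formula for Lipschitz maps, $\det DH\ne0$ on a set of positive measure. By the chain rule, $F|_E$ has a derivative of rank $k$ at some $A\in E$. So there are $T_1,\dots,T_k\in E$ with two-sided derivatives
$$
\frac d{dt}\Big|_{t=0}F_i(A+tT_l)=\delta_{il}. \tag{4}
$$

**Step 4: passing to smooth values.** Reflexive spaces are Asplund spaces. In particular, the norm of $Y^*$ is Fréchet differentiable on a dense $G_\delta$ set [13], and every point of that set is smooth.

Each map $A'\mapsto A'u_i$ is a continuous open surjection onto $Y^*$. By Baire's theorem there are $A_n\to A$ such that all $A_nu_i$ are smooth. Put $z_{n,i}=u_i\otimes J(A_nu_i)$.

This tensor is a subgradient of $F_i$ at $A_n$. So for $t>0$,
$$
\frac{F_i(A_n)-F_i(A_n-tT_l)}t\le\langle T_l,z_{n,i}\rangle\le\frac{F_i(A_n+tT_l)-F_i(A_n)}t.
$$
Let $n\to\infty$ and then $t\to0$. By (4), $\langle T_l,z_{n,i}\rangle\to\delta_{il}$. For large $n$, the tensors $z_{n,1},\dots,z_{n,k}\in W_{A_n}$ are therefore independent. This proves (2). ∎

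## 5. Proof of Theorem 3

We use throughout that $\kappa_N(Y)=s_N(Y)$, by (2).

We first show that for all $N$ and all $D<\infty$,
$$
s_N(Y)\le c_N(\operatorname{Iso}(Y)). \tag{5}
$$
Let $z=\sum u_i\otimes v_i\ne0$, and let $m$ be the least value of $\sum\|v_i\|$ for these $u_i$. Then $z/m$ is a boundary point of the compact invariant set
$$
C=\operatorname{conv}\bigcup_i\{u_i\otimes y:\|y\|\le1\}.
$$
Every extreme point of $C$ has the form $u_i\otimes y$ with $\|y\|\le1$. Lemma 5 gives (5).

**(i)** The upper bound is (5). For the lower bound, identify $\mathbb R^N$ linearly with $Y^*\oplus\mathbb R^{N-D}$, and let $A$ be the projection onto $Y^*$. Almost every $\xi\in Y^*$ is smooth, and $J(\xi)$ is then the gradient of the norm at $\xi$.

Suppose that $T=(T_1,T_2):\mathbb R^N\to Y^*$ annihilates $W_A$. Then, for all smooth $\xi$ and all $u\in\mathbb R^{N-D}$,
$$
\langle T_1\xi,J(\xi)\rangle=0,\qquad\langle T_2u,J(\xi)\rangle=0.
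$$
If $\xi'$ annihilates every $J(\xi)$, then $\|\xi\|\le\|\xi-\xi'\|$ for all smooth $\xi$. Letting $\xi\to\xi'$ gives $\xi'=0$. Hence $T_2=0$.

By Fubini's theorem, for almost every $\xi$ the point $e^{tT_1}\xi$ is smooth for almost every $t$. For such $\xi$, the locally Lipschitz function $t\mapsto\|e^{tT_1}\xi\|$ has derivative zero almost everywhere, so it is constant. By continuity, every $e^{tT_1}$ is an isometry. (This is a version of Lumer's criterion for generators of isometries; cf. [14].)

Thus $T_1$ lies in the Lie algebra of $\operatorname{Iso}(Y^*)\cong\operatorname{Iso}(Y)$. So $W_A$ has codimension at most $\dim\operatorname{Iso}(Y)$, and Theorem 2 gives the lower bound.

**(ii)** For a Hilbert space, (5) gives $s_N(Y)\le h(N,D)$. This includes $D=\infty$, because a finite sum involves only a finite-dimensional subspace.

For general reflexive $Y$, let $E\subset Y^*$ have dimension $r=\min\{N,D\}$, and put $Z=E^*$. The restriction map $Y\to Z$ is a contraction. By the Hahn–Banach theorem and reflexivity, each element of $Z$ has a lift of the same norm. Lifting a sum, shortening it and projecting back shows that $s_N(Z)\le s_N(Y)$.

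The compact group $\operatorname{Iso}(Z)$ is conjugate to a subgroup of $O(r)$. By (i),
$$
s_N(Y)\ge Nr-\dim\operatorname{Iso}(Z)\ge h(N,D).
$$
Suppose equality holds. If $D=1$, then $Y$ is a Hilbert space. Otherwise $r\ge2$, and the conjugated group contains $SO(r)$, so $Z$ is Euclidean. This holds for every $E$. Hence $Y^*$ satisfies the parallelogram law, and $Y$ is a Hilbert space.

**(iii)** Write $Au=(\ell_1(u),\dots,\ell_D(u))$ with linear forms $\ell_i$.

If $q=\infty$, take $\ell_i(u)=a_i\cdot u$ for pairwise nonproportional Euclidean unit vectors $a_i$. Then $J(Au)=e_i$ for all $u$ near $a_i$, so $W_A=Y^N$.

Let $q<\infty$, and put $\psi(t)=\operatorname{sgn}(t)|t|^{q-1}$. The point $Au$ is smooth if all $\ell_i(u)\ne0$. For $q>1$ it is smooth whenever $Au\ne0$. At smooth points, $J(Au)$ is a positive multiple of $(\psi(\ell_i(u)))_i$. Hence $\dim W_A$ is the dimension of the span of the functions
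$$
u\mapsto u_j\,\psi(\ell_i(u)),\qquad j\le N,\ i\le D, \tag{6}
$$
on the set where $Au$ is smooth.

*Suppose $q$ is not an even integer.* Take nonzero, pairwise nonproportional $\ell_i$. A linear relation among the functions (6) reads $\sum_im_i\psi(\ell_i)=0$ with linear forms $m_i$. Suppose that, say, $m_1\ne0$.

Choose $u_0\in\ker\ell_1$ outside the other $\ker\ell_i$. If $m_1$ is not a multiple of $\ell_1$, also require $m_1(u_0)\ne0$. The terms with $i\ne1$ are analytic near $u_0$. Restrict the relation to a line through $u_0$ transverse to $\ker\ell_1$. It follows that $\psi(t)$ or $|t|^q$ agrees, for small $t\ne0$, with a function analytic at $0$. Either case forces $q$ to be even. So the $ND$ functions (6) are independent.

*Suppose $q\ge4$ is even.* The functions (6) are now the forms $u_j\ell_i^{q-1}$. We use the Alexander–Hirschowitz theorem in its tangent space form [15, 16]:

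> For $q\ge3$ and general complex linear forms $\ell_1,\dots,\ell_D$ in $N$ variables, the forms $u_j\ell_i^{q-1}$ span a space of dimension $\min\{ND,\binom{N+q-1}q\}$. The only exceptions are $(q,N,D)=(3,5,7),(4,3,5),(4,4,9),(4,5,14)$, where the dimension is one less.

The general rank is the maximal rank. It is attained by real forms, since real points are Zariski dense. Theorem 2 completes the proof.

**(iv)** Here $J(g)$ is a positive multiple of $\psi\circ g$ for every nonzero $g\in L_q$. Choose disjointly supported unit vectors $g_1,g_2,\dots\in L_q$. For $Au=\sum_i\ell_i(u)g_i$, the dimension of $W_A$ is again that of the span of the functions (6).

Let $q$ be even. For any $A$, the map $u\mapsto u\otimes(Au)^{q-1}$ is a homogeneous polynomial of degree $q$ with values in $Y^N$. Hence $\dim W_A\le\binom{N+q-1}q$. Equality is attained by choosing finitely many $\ell_i$ whose $q$-th powers span all forms of degree $q$.

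Now suppose $q$ is not even. Take $\ell_i(u)=2^{-i}(u_1+iu_2)$ for $i=1,2,\dots$, and restrict $u$ to $\mathbb R^2\subset\mathbb R^N$. By the proof of (iii), the compact set $\{u\in\mathbb R^2:\|Au\|=1\}$ contains a sequence $(u^n)$ for which the tensors $z_n=u^n\otimes J(Au^n)$ are independent. Pass to a convergent subsequence. Let $\Theta$ be its closure, which is countable, and put $\Phi(u)=u$.

Let $\Sigma=\{t\in\ell_1:t\ge0,\ \sum t_n=1\}$, and put $z(t)=\sum t_nz_n$. For each finite-dimensional subspace $E\subset Y^N$, the set $\{t\in\Sigma:z(t)\in E\}$ is closed. It has empty interior in $\Sigma$, because we can move $t$ towards a vertex $e_n$ with $z_n\notin E$.

By Baire's theorem, some $z(t)$ lies outside the linear span of the countable family $(z_\theta)_{\theta\in\Theta}$ of Lemma 6. By that lemma, the data $z(t)$ have a minimum norm interpolant, of norm $1$. The same lemma shows that a sparse one would put $z(t)$ in that span. ∎

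## 6. Proof of Theorem 4

### 6.1 The upper bound

Consider one hidden layer, with incoming weights $w_i$ (including biases) and outgoing weights $v_i\in\mathbb R^n$. Discard neurons with $w_i=0$. Let $u_i\in\mathbb R^N$ list the activations of the normalized neuron $w_i/|w_i|$ on the data.

The layer contributes $\sum_iu_i\otimes|w_i|v_i$ to the next preactivations. By (5), this equals $\sum_iu_i\otimes v_i'$ with at most $h(N,n)$ nonzero terms and $\sum|v_i'|\le\sum|w_i||v_i|$.

Give each surviving neuron the incoming weight $|v_i'|^{1/2}w_i/|w_i|$ and the outgoing weight $|v_i'|^{-1/2}v_i'$. The next preactivations are unchanged, and the new cost is
$$
2\sum_i|v_i'|\le\sum_i\big(|w_i|^2+|v_i|^2\big).
$$
Treating the hidden layers from last to first proves (a).

### 6.2 The inputs

Put $M=2N$ and $r=\min\{N,D\}$, and regard $\mathbb R^r$ as a subspace of $\mathbb R^D$. Let
$$
x_j=\sqrt{2N}\,(e_j-\mathbf1/N)\in\mathbf1^\perp\cong\mathbb R^{N-1}.
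$$
The vectors $\bar x_j$ have the positive definite Gram matrix $\Gamma=MI-\mathbf1\mathbf1^T$. Its principal submatrix $\Gamma_S$ on an index set $S$ has the entrywise positive inverse
$$
\Gamma_S^{-1}=\frac1M\Big(I+\frac{\mathbf1\mathbf1^T}{M-|S|}\Big).
$$
For a nonzero vector $u\ge0$ with support $S$, define
$$
w(u)=\sum_{j\in S}(\Gamma_S^{-1}u_S)_j\,\bar x_j,\qquad R(u)=M|w(u)|^2=\sum_ju_j^2+\frac{(\sum_ju_j)^2}{M-|S|}.
$$
The vector $w(u)$ is the unique shortest $w$ with $w\cdot\bar x_j=u_j$ for $j\in S$. Its coefficients are positive and the off-diagonal entries of $\Gamma$ are negative, so $w(u)\cdot\bar x_j<0$ for $j\notin S$.

With $\Phi(w)=((w\cdot\bar x_j)_+)_j$, we therefore have $\Phi(w(u))=u$, and
$$
\Phi(w)=u\ \Longrightarrow\ M|w|^2\ge R(u),\quad\text{with equality only for }w=w(u). \tag{7}
$$

### 6.3 The certificate

Set
$$
\eta=\frac2{(M-1)(M-2)},\qquad\beta=\eta+\frac{1-\eta}r+\frac1{M-1},
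$$
$$
g(b,k)=\frac kb+\beta(b-k),\qquad\rho=\frac2{g(M-1,1)}.
$$
Note that $0<\eta<1$ and $\beta>1/r\ge1/N$. For $u\in\mathbb R^N$, write $a=\sum_{i\le r}u_i$ and $t=\sum_{i>r}u_i$. Define
$$
P(u)=(1-\eta)\Big(\sum_{i\le r}u_i^2-\frac{a^2}r\Big)+\beta(a+\rho t)^2.
$$

**Lemma 7.** For all nonzero $u\ge0$ we have $P(u)\le R(u)$. There is $\tau>0$ such that equality holds exactly on the rays through
$$
e_i\ \ (i\le r),\qquad e_i+e_j\ \ (i<j\le r),\qquad e_i+\tau e_j\ \ (i\le r<j\le N). \tag{8}
$$

*Proof.* Let $s$ be the number of positive coordinates of $u$ with index at most $r$. Let $k$ be the number with index greater than $r$.

Suppose first that $s=0$. Then $r\le N-1$ and $k\le N-1$, so $R(u)\ge t^2/(N-1)$. Also $P(u)=\beta\rho^2t^2$, and
$$
\beta\rho^2<\frac4{\beta(M-2)^2}<\frac r{(N-1)^2}\le\frac1{N-1}.
$$
So $P(u)<R(u)$.

Now let $s\ge1$, and put $b=M-s$. Expansion gives
$$
R(u)-P(u)=\eta\Big(\sum_{i\le r}u_i^2-\frac{a^2}s\Big)+H(s)a^2+T, \tag{9}
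$$
where
$$
H(s)=\frac\eta s-\eta+\frac1{M-s}-\frac1{M-1},
$$
$$
T=\sum_{i>r}u_i^2+\frac{(a+t)^2}{b-k}-\frac{a^2}b-\beta\rho t(2a+\rho t).
$$

The first term of (9) is nonnegative. It vanishes exactly when the positive coordinates with index at most $r$ are equal.

The function $H$ is strictly convex on $(0,M)$, and $H(1)=H(2)=0$. Hence $H(s)>0$ for $3\le s\le r$.

If $k=0$, then $T=0$. This gives the first two families in (8).

If $k\ge1$, use $\sum_{i>r}u_i^2\ge t^2/k$, which is an equality for $k=1$. It gives $T\ge q_{11}a^2+2q_{12}at+q_{22}t^2$, where
$$
q_{11}=\frac k{b(b-k)}>0,\qquad q_{12}=\frac1{b-k}-\beta\rho,\qquad q_{22}=\frac b{k(b-k)}-\beta\rho^2.
$$
The determinant is
$$
q_{11}q_{22}-q_{12}^2=\frac{\beta\rho}{b-k}\big(2-\rho\,g(b,k)\big).
$$
On the rectangle $N\le b\le M-1$, $1\le k\le N$, we have
$$
\partial_bg=\beta-k/b^2>0,\qquad\partial_kg=1/b-\beta<0.
$$
So $g(b,k)\le g(M-1,1)=2/\rho$, with equality only for $s=k=1$. The quadratic form is therefore positive definite unless $s=k=1$.

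For $s=k=1$, it is positive semidefinite of rank one. Since $\beta(M-2)>1/(M-1)$, we have $g(M-1,1)<2\beta(M-2)$, which says that $q_{12}<0$. The kernel is thus $t=\tau a$ with $\tau=-q_{11}/q_{12}>0$. This gives the third family. ∎

The list (8) has $r+\binom r2+r(N-r)=h(N,D)$ members. Write $h$ for this number.

Define $\pi:\mathbb R^N\to\mathbb R^r$ by $\pi u=(u_i+\rho t/r)_{i\le r}$. Then $P(u)=P_0(\pi u)$, where
$$
P_0(y)=(1-\eta)\Big(|y|^2-\frac{(\sum_iy_i)^2}r\Big)+\beta\Big(\sum_iy_i\Big)^2
$$
is positive definite. So $P(u)=M|Au|^2$ with $A=A_0\pi$ for an invertible $r\times r$ matrix $A_0$.

By (7) and Lemma 7, $|A\Phi(w)|\le1$ on the unit sphere. Equality holds at exactly $h$ points $w_1,\dots,w_h$, namely the normalizations of $w(u)$ for $u$ in (8).

We claim that the tensors $z_l=\Phi(w_l)\otimes A\Phi(w_l)$ are independent. It suffices to consider a relation $\sum_uc_u\,u\otimes\pi u=0$ over the list (8). For $j>r$, its $j$-th component is
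$$
\tau\sum_{i\le r}c_{e_i+\tau e_j}\Big(e_i+\frac{\tau\rho}r\mathbf1\Big)=0.
$$
The matrix $I+(\tau\rho/r)\mathbf1\mathbf1^T$ is invertible, so these coefficients vanish. The remaining tensors are $e_i\otimes e_i$ and $(e_i+e_j)\otimes(e_i+e_j)$. They form a basis of the symmetric $r\times r$ matrices. This proves the claim.

### 6.4 The labels

Put $z=\sum_lz_l$. Use the Euclidean inner product to regard $A$ as an element of $(\mathbb R^D)^N$, and choose the labels $\xi=z+\lambda A$. For $f$ in the ReLU space,
$$
\tfrac12|Lf-\xi|^2+\lambda\|f\|=\tfrac12|Lf-z|^2+\lambda\big(\|f\|-\langle A,Lf\rangle\big)+\text{const}. \tag{10}
$$
The infimum defining $\|f\|$ is attained, by weak\* compactness. By Lemma 6, both nonconstant terms on the right are nonnegative, and they vanish together only for
$$
f_0(x)=\sum_{l=1}^h(w_l\cdot\bar x)_+\,A\Phi(w_l).
$$
The same lemma shows that $f_0$ is $h$-sparse but not $(h-1)$-sparse.

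A network with weights $(w_i,v_i)$ computing $f$ satisfies
$$
\tfrac12\sum_i\big(|v_i|^2+|w_i|^2\big)\ge\sum_i|v_i||w_i|\ge\|f\|.
$$
Hence (1) is at least the minimum of (10). The displayed network for $f_0$ attains that minimum. A network of width $k$ attaining it would make $f_0$ $k$-sparse, so $k\ge h$.

Finally, (1) is continuous and is coercive in the weights, uniformly in the labels. Its minimum at any fixed width is therefore attained and depends continuously on the labels. So the strict gap between widths $h-1$ and $h$ persists in a neighbourhood of $\xi$. By (a), width $h$ suffices for all labels. This proves (b). ∎
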